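\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\length}{\operatorname{length}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ver}{\operatorname{Vert}}
\newcommand{\cro}{\operatorname{cr}}

\title[Index and Intersections of Min-Max Geodesics]{A Short Proof of the Index and Intersection Bounds for Min-Max Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marx-Kuo--Sarnataro--Stryker that the $p$-width of a closed surface is achieved by closed geodesics with total Morse index at most $p$ and with at most $p$ intersections. The same argument recovers their recent improvement, in which the sum of the two quantities is at most $p$.

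Beyond the min-max existence theory, the proof consists of a dimension count, one integration by parts identity, and an application of the coarea formula.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The \emph{$p$-widths} $\omega_p(M,g)$ of a closed Riemannian manifold, which go back to Gromov \cite{Gro}, are the min-max values of area over $p$-parameter sweepouts by mod $2$ cycles of codimension one. In ambient dimensions three through seven, Marques--Neves \cite{MN} showed that $\omega_p$ is the weighted area of an embedded minimal hypersurface of Morse index at most $p$. On a surface the min-max curves may cross, and even the fact that they are closed geodesics is a deep result of Chodosh--Mantoulidis.

To state it, we call a finite set $\Gamma$ of primitive closed geodesics with distinct images a \emph{configuration}. Surfaces are connected, but need not be orientable.

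\begin{theorem}[\cite{CM}]\label{thm:CM}
For every closed Riemannian surface $(M^2,g)$ and every $p\in\N$, there are a configuration $\Gamma$ and positive integers $\{m_\gamma\}_{\gamma\in\Gamma}$ with
\begin{equation}\label{eq:width}
\omega_p(M,g)=\sum_{\gamma\in\Gamma}m_\gamma\length_g(\gamma).
\end{equation}
\end{theorem}

Let $\ord(v)$ be the number of distinct tangent lines of $\Gamma$ at $v$, and let $\Ver(\Gamma)$ be the set of \emph{vertices}, the points with $\ord(v)\geq2$. Put
\[
\ind(\Gamma)=\sum_{\gamma\in\Gamma}\ind(\gamma),\qquad
\cro(\Gamma)=\sum_{v\in\Ver(\Gamma)}\binom{\ord(v)}{2}.
\]
Chodosh--Mantoulidis asked whether $p$ bounds the sum of these two numbers. The main theorem of Marx-Kuo--Sarnataro--Stryker \cite{MSS} states that the configuration in \eqref{eq:width} can be chosen with
\begin{equation}\label{eq:separate}
(a)\quad\ind(\Gamma)\leq p\qquad\text{and}\qquad(b)\quad\cro(\Gamma)\leq p.
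\end{equation}
In a recent note \cite{MSS2}, the same authors bound the sum.

\subsection{Main results}
Our purpose is to give a simpler proof of \eqref{eq:separate}. One further application of the Cauchy--Schwarz inequality bounds the sum, so we prove the theorem in that form.

\begin{theorem}[\cite{MSS,MSS2}]\label{thm:main}
For every closed smooth Riemannian surface $(M^2,g)$ and every $p\in\N$, there are a configuration $\Gamma$ and positive integers $\{m_\gamma\}_{\gamma\in\Gamma}$ which satisfy \eqref{eq:width} and
\[
\ind(\Gamma)+\cro(\Gamma)\leq p.
\]
In particular, both inequalities in \eqref{eq:separate} hold.
\end{theorem}

On the way we reprove the generic metric theorem of \cite{MSS}, which is stated there for $k\geq3$. A \emph{triple point} of a metric is a vertex of order at least three of some configuration.

\begin{theorem}\label{thm:generic}
Let $M^2$ be a closed surface and let $2\leq k\leq\infty$. The metrics that have a triple point form a meagre subset of the space of $C^k$ metrics on $M$.
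\end{theorem}

No result of \cite{MSS} or \cite{MSS2} is used. From min-max theory we quote only the statements that yield Theorem \ref{thm:CM} and the continuity of the widths. The examples of higher multiplicity in \cite{MSS} are a separate matter, which we do not discuss.

\subsection{Main ideas}
We keep the outline of \cite{MSS}: reduce by approximation to metrics without triple points, and then compare $\Gamma$ with the Allen--Cahn solutions converging to it. The simplifications are in the three steps that carry the work.

\emph{Triple points.} The proof of Theorem \ref{thm:generic} in \cite{MSS}, like Rademacher's proof \cite{Rad} of its analogue in higher dimensions, starts from the bumpy metric theorem. It then moves geodesics off the vertices, shows that no new geodesics appear, and proves openness. We replace all of this with a count: a triple point solves nine equations in eight unknowns. The transversality needed is elementary, and is of the kind familiar from the work of Abraham \cite{Abr} and Anosov \cite{Ano}.

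\emph{Variations of the geodesics.} For these, \cite{MSS} applies Gaspar's formula \cite{Gas} for second inner variations (see also Le \cite{Le}) to an ambient vector field built so that an error term is small. The construction rests on the observation that a vector at a double point is determined by its two normal components. We solve the same linear system on a whole neighborhood of the vertex, and the error term then vanishes identically. The variation formula itself is derived in a few lines, with no flows and no equipartition of energy.

\emph{Variations at the vertices.} Here \cite{MSS} quotes the regularity theory for stable solutions \cite{Ton,TW}. We instead use the explicit test function $\chi|\nabla u|$ of Sternberg--Zumbrun \cite{SZ}. It is a negative direction because the level curves of $u$ cannot cross, and so must bend near a vertex. This idea comes from Tonegawa \cite{Ton}; we prove a version valid for arbitrary smooth functions. A single identity computes the second variation on both kinds of test function and shows that they are nearly orthogonal.

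The conclusion that each vertex adds a negative direction to those of the geodesics is due to \cite{MSS2}. Only excerpts of that note were available to us, so the comparisons above are with \cite{MSS}, and we claim no priority for the choice of test functions.

\subsection{Paper organization}
\begin{itemize}
\item \S\ref{sec:background} states the results quoted from min-max theory.
\item \S\ref{sec:prelim} fixes notation and shows that the bound passes to limits.
\item \S\ref{sec:generic} contains the proof of Theorem \ref{thm:generic}.
\item \S\ref{sec:index} contains the proof of Theorem \ref{thm:main}.
\end{itemize}

\section{Background}\label{sec:background}

Outside \S\ref{sec:generic}, all metrics are smooth.

\subsection{Notation}
We write $K$ for the Gauss curvature. Along a geodesic, $T$ is the unit tangent and $n$ is a locally defined unit normal. For $u\in C^\infty(M)$, we set
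\[
w=|\nabla u|,\qquad \nu=\nabla u/w\ \text{ on }\{w>0\},\qquad d\mu=w^2\,dA,
\]
and for a sequence $u_k$ we write $w_k,\nu_k,\mu_k$.

\begin{definition}
We write $u_k\to(\Gamma,m)$, for a configuration $\Gamma$ with positive weights $m_\gamma$, if
\begin{equation}\label{eq:conv}
\int_M h(x,\nu_k)\,d\mu_k\longrightarrow\sum_{\gamma\in\Gamma}m_\gamma\int_\gamma h(x,n)\,ds
\end{equation}
for every continuous function $h$ on the unit tangent bundle with $h(x,-\nu)=h(x,\nu)$. This is varifold convergence, with each line recorded by its normal.
\end{definition}

If $\Delta u=F(u)$ for a smooth function $F$, the second variation at $u$ is
\[
Q_u(\phi,\psi)=\int_M\big(\langle\nabla\phi,\nabla\psi\rangle+F'(u)\phi\psi\big)\,dA,
\]
and $\ind(u)$ is the largest dimension of a subspace of $H^1(M)$ on which $Q_u$ is negative definite. By density, using $C^\infty(M)$ gives the same number.

\subsection{Allen--Cahn min-max theory}
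Let $W(t)=(1+\cos\pi t)/\pi^2$ be the sine-Gordon potential, and let $h_0=\int_{-1}^1\sqrt{2W}$. The critical points of
\[
E_\eps[U]=\int_M\Big(\frac\eps2|\nabla U|^2+\frac{W(U)}{\eps}\Big)dA
\]
solve $\eps^2\Delta U=W'(U)$. We refer to \cite[\S2]{CM} for the definition of the widths, which enter only through the following statements.

\begin{enumerate}
\item[(A)] The width $\omega_p(M,g)$ is the infimum of the min-max values $\mathbf L(\Pi)$ of homotopy classes $\Pi$ of $p$-sweepouts with $p$-dimensional domain \cite[\S1.5]{MN}. For each such $\Pi$ and all small $\eps$, there is a critical point $U_\eps$ of $E_\eps$ with $|U_\eps|\leq1$ and $\ind(U_\eps)\leq p$, such that $h_0^{-1}E_\eps[U_\eps]\to\mathbf L(\Pi)$ as $\eps\to0$. See \cite[Theorems 3.3 and 6.1]{GG} and \cite[Theorem 1.2]{Dey}, as presented for surfaces in \cite[\S2]{CM}.

\item[(B)] Let $\eps_k\to0$, and let $U_k$ be critical points of $E_{\eps_k}$ with $|U_k|\leq1$ and with bounded energy and index. Along a subsequence, $(\eps_k/h_0)^{1/2}U_k\to(\Gamma,m)$ for a configuration with positive integer weights \cite[Theorem 3.1]{CM}, and $h_0^{-1}E_{\eps_k}[U_k]\to\sum m_\gamma\length(\gamma)$ \cite{HT,Gua}.

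\item[(C)] The map $g\mapsto\omega_p(M,g)$ is continuous in the $C^0$ topology \cite[Lemma 2.1]{IMN}.
\end{enumerate}

Take a diagonal sequence in (A) and apply (B). Multiplying a solution by a constant changes the nonlinearity but not the form $Q_u$, so we obtain the following.

\begin{corollary}\label{cor:minmax}
There are solutions $u_k$ of equations $\Delta u_k=F_k(u_k)$ with $\ind(u_k)\leq p$ and $u_k\to(\Gamma,m)$, where the weights are positive integers and \eqref{eq:width} holds.
\end{corollary}

The form of the functions $F_k$ will play no further role.

\section{Preliminaries}\label{sec:prelim}

\subsection{Index and intersections}
The index of a closed geodesic $\gamma$ is that of the form
\[
Q_\gamma(\xi,\xi)=\int_\gamma\big(|\nabla_T\xi|^2-K|\xi|^2\big)\,ds
\]
on normal vector fields $\xi$ along $\gamma$.

We regard a configuration as an immersion of a disjoint union of circles. By uniqueness for the geodesic equation, distinct parameter values with the same image have distinct tangent lines. (A geodesic cannot retrace itself backwards, as its velocity would vanish halfway.) Thus all intersections are transverse, there are finitely many of them, and $\cro(\Gamma)$ counts the unordered pairs of distinct parameter values with the same image.

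\subsection{Compactness}
The following routine lemma is the approximation step of \cite{MSS}.

\begin{lemma}\label{lem:closed}
Fix $p$. If $g_i\to g$ smoothly and Theorem \ref{thm:main} holds for every $g_i$, then it holds for $g$.
\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the configuration given for $g_i$. Its weighted length tends to $\omega_p(M,g)$ by (C), and the lengths of closed $g_i$-geodesics have a uniform positive lower bound. Along a subsequence, therefore, $\Gamma_i=\{\gamma_i^1,\dots,\gamma_i^N\}$ with $N$ and the weights $m_1,\dots,m_N$ independent of $i$. Parametrize these geodesics on $\R/\Z$ with constant speed. Along a further subsequence their initial velocities converge, so $\gamma_i^j$ converges smoothly to a $q_j$-fold cover $\gamma^j$ of a primitive closed $g$-geodesic. Let $\Gamma$ consist of these primitive geodesics, with each image taken once. Give $\sigma\in\Gamma$ the weight $\sum m_jq_j$, summed over those $\gamma^j$ that cover it. Then \eqref{eq:width} holds.

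For each $\sigma\in\Gamma$, select one $\gamma^j$ covering it. A negative subspace for $Q_\sigma$ lifts to one for $Q_{\gamma^j}$. For large $i$ the normal bundles of $\gamma_i^j$ and $\gamma^j$ are identified, and the coefficients of the forms converge. Hence $\ind(\sigma)\leq\ind(\gamma_i^j)$, and so $\ind(\Gamma)\leq\ind(\Gamma_i)$.

Likewise, lift each pair counted by $\cro(\Gamma)$ to a pair of parameter values of the selected covers. The lifted pairs are distinct, and by transversality each persists for large $i$. Hence $\cro(\Gamma)\leq\cro(\Gamma_i)$.
\end{proof}

\section{Generic absence of triple points}\label{sec:generic}

Fix $2\leq k\leq\infty$. Let $SM$ be the $3$-manifold of rays $[v]$ in $TM$, and let $P$ be the $8$-manifold of tuples $z=(x,v_1,v_2,v_3)$ with $v_i\in T_xM\setminus\{0\}$. A $C^k$ metric $g$ and a point $z\in P$ determine three arcs $c_i(t)=\exp_x(tv_i)$, $0\leq t\leq1$. For a permutation $\pi$ of $\{1,2,3\}$, let $\mathcal B_\pi$ be the set of pairs $(g,z)$ such that
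\begin{equation}\label{eq:closing}
[c_i'(1)]=[v_{\pi(i)}]\quad\text{in }SM,\qquad i=1,2,3,
\end{equation}
and such that the three arcs together visit only finitely many points more than once.

If $g$ has a triple point, then $(g,z)\in\mathcal B_\pi$ for some $z$ and $\pi$. Indeed, mark three parameter values of the configuration lying over that point, and cut the circles containing them at the marks. This produces three arcs, each running from one mark to the next.

Fix $(g_0,z_0)\in\mathcal B_\pi$. Subtracting the two sides of \eqref{eq:closing} in charts of $SM$, we write it near $(g_0,z_0)$ as $\Phi(g,z)=0$, where $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ takes values in $(\R^3)^3$.

\begin{lemma}\label{lem:onto}
There are $f_1,\dots,f_6\in C^k(M)$ such that, with $g^a=e^{2\sum a_jf_j}g$ for $a\in\R^6$, the map $(a,z)\mapsto\Phi(g_0^a,z)$ has surjective differential at $(0,z_0)$.
\end{lemma}

\begin{proof}
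For each $i$ we find three variations that move $\Phi_i$ in independent directions and fix the other two components. The first is to rescale $v_i$. This fixes all the initial rays and moves $[c_i'(1)]$ along the geodesic flow.

For the other two, parametrize $c_i$ by arc length on $[0,\ell]$. Take a small disc $D$ that meets the three arcs only in one interior segment of $c_i$, traversed once. Geodesics are of class $C^{k+1}$, so this segment is the zero set of some $\rho\in C^k(D)$ with $\partial_n\rho\neq0$. Let $f=\beta\rho$ with $\beta\in C_c^\infty(D)$. The geodesic equation of $e^{2\tau f}g_0$ is
\[
\nabla_{c'}c'=\tau\big(|c'|^2\nabla f-2\,df(c')\,c'\big).
\]
Keep the initial velocities fixed and differentiate at $\tau=0$. The other two arcs do not move. Since $f=0$ along $c_i$, the variation field of $c_i$ is $Jn$, where
\[
J''+KJ=\beta\,\partial_n\rho,\qquad J(0)=J'(0)=0.
\]
The numbers $J(\ell)$ and $J'(\ell)$ are the normal displacement and the rotation of the terminal ray, which are the two remaining directions in $SM$. For any solution of $y''+Ky=0$,
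\[
J'(\ell)y(\ell)-J(\ell)y'(\ell)=\int_0^\ell y\,\beta\,\partial_n\rho\,ds.
\]
If the linear map $\beta\mapsto(J(\ell),J'(\ell))$ were not onto $\R^2$, some nonzero $y$ would make the left side vanish for all $\beta$. Then $y$ would vanish on an interval, which is impossible. So two choices of $\beta$ for each arc suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Since $k\geq2$, the geodesic equation has $C^1$ coefficients. Hence $(a,z)\mapsto\Phi(g^a,z)$ is $C^1$, and its differential at $(0,z)$ is continuous in $(g,z)$. By Lemma \ref{lem:onto}, this differential is onto for $(g,z)\in\mathcal U\times N$, where $\mathcal U$ is an open neighborhood of $g_0$ and $N$ is a compact neighborhood of $z_0$. The set
\[
\mathcal Z=\{g\in\mathcal U:\Phi(g,z)=0\text{ for some }z\in N\}
\]
is closed in $\mathcal U$.

Let $g\in\mathcal U$. Since $(g^a)^b=g^{a+b}$, the map $(a,z)\mapsto\Phi(g^a,z)$ is a submersion wherever $a$ is small and $z\in N$. Its zeros there lie in a $C^1$ manifold of dimension
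\[
6+8-9=5,
\]
whose projection to $\R^6$ has measure zero. Thus $g^a\notin\mathcal Z$ for almost every small $a$, and $\mathcal Z$ is nowhere dense.

The space of pairs $(g,z)$ is second countable, so each $\mathcal B_\pi$ is covered by countably many such neighborhoods $\mathcal U\times N$. The corresponding sets $\mathcal Z$ contain every metric with a triple point.
\end{proof}

\section{Index upper bound}\label{sec:index}

We test $Q_u$ on two kinds of functions: derivatives $Xu=\langle X,\nabla u\rangle$, which detect the index of $\Gamma$, and cutoffs $\chi w$ of $w=|\nabla u|$, which detect its vertices.

\subsection{Second variation}
Indices $i,j,l$ refer to an orthonormal frame and are summed when repeated. On functions they denote covariant derivatives. The function $w$ is Lipschitz, and both $\nabla w$ and $\nabla^2u$ vanish almost everywhere on $\{w=0\}$. On $\{w>0\}$, differentiating $\nabla u=w\nu$ gives
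\begin{equation}\label{eq:hess}
u_{ij}=w_i\nu_j+w\nabla_i\nu_j,\qquad|\nabla^2u|^2=|\nabla w|^2+w^2|\nabla\nu|^2.
\end{equation}
In particular, $|\nabla\nu|\in L^2(\mu)$.

In the next lemma, \eqref{eq:SZ} is the Sternberg--Zumbrun identity \cite{SZ}, and \eqref{eq:limit} plays the role of the formulas of \cite{Le,Gas}.

\begin{lemma}\label{lem:identities}
Let $\chi$ be a smooth function and $X$ a smooth vector field on $M$. If $\Delta u=F(u)$, then
\begin{align}
Q_u(\chi w,\chi w)&=\int_M\big(|\nabla\chi|^2-K\chi^2-\chi^2|\nabla\nu|^2\big)\,d\mu,\label{eq:SZ}\\
Q_u(Xu,\chi w)&=\int_M\big(\langle\nabla_{\nabla\chi}X,\nu\rangle-K\chi\langle X,\nu\rangle-\chi\langle\nabla X,\nabla\nu\rangle\big)\,d\mu.\label{eq:mixed}
\end{align}
If $\Delta u_k=F_k(u_k)$ and $u_k\to(\Gamma,m)$, then
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}Q_{u_k}(Xu_k,Xu_k)=\sum_{\gamma\in\Gamma}m_\gamma\Big(Q_\gamma(X^\perp,X^\perp)+\int_\gamma\langle\nabla_nX,n\rangle^2\,ds\Big).
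\end{equation}
\end{lemma}

\begin{proof}
Differentiating the equation gives $\nabla_iu_{ij}=(F'(u)+K)u_j$. Hence every Lipschitz vector field $Y$ satisfies
\begin{equation}\label{eq:bochner}
\int_MF'(u)\,u_jY_j\,dA=-\int_M\big(u_{ij}\nabla_iY_j+Ku_jY_j\big)\,dA.
\end{equation}
With $Y=\chi^2\nabla u$, this yields
\[
Q_u(\chi w,\chi w)=\int_M\big(|\nabla(\chi w)|^2-2\chi w\langle\nabla\chi,\nabla w\rangle-\chi^2|\nabla^2u|^2-K\chi^2w^2\big)\,dA,
\]
which is \eqref{eq:SZ} by \eqref{eq:hess}. With $Y=\psi X$ for a Lipschitz function $\psi$, the terms $u_{ij}\psi_iX_j$ cancel and we get
\begin{equation}\label{eq:general}
Q_u(Xu,\psi)=\int_M\big((\psi_iu_j-\psi u_{ij})\nabla_iX_j-K\psi\,Xu\big)\,dA.
\end{equation}
For $\psi=\chi w$, \eqref{eq:hess} gives $\psi_iu_j-\psi u_{ij}=w^2(\chi_i\nu_j-\chi\nabla_i\nu_j)$. This proves \eqref{eq:mixed}.

For $\psi=Xu$, set $S_{ijl}=X_l\nabla_iX_j-X_j\nabla_iX_l$. Then
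\[
(\psi_iu_j-\psi u_{ij})\nabla_iX_j=\sum_i\langle\nabla_iX,\nabla u\rangle^2+S_{ijl}u_ju_{il}.
\]
As $S$ is skew in its last two indices, the last term equals $S_{ijl}\nabla_l(u_iu_j)$. Integrating it by parts turns \eqref{eq:general} into
\[
Q_u(Xu,Xu)=\int_M\Big(\sum_i\langle\nabla_iX,\nu\rangle^2-K\langle X,\nu\rangle^2-\nu_i\nu_j\nabla_lS_{ijl}\Big)\,d\mu.
\]
The integrand is a fixed continuous function of $(x,\nu)$ that is even in $\nu$, so \eqref{eq:conv} applies. Along $\gamma$, use the parallel frame $(T,n)$. The first two terms give the right side of \eqref{eq:limit}. By skew-symmetry, $n_in_j\nabla_lS_{ijl}=\frac{d}{ds}S(n,n,T)$. The function $S(n,n,T)$ does not depend on the sign of $n$, so its derivative integrates to zero even if $\gamma$ is one-sided.
\end{proof}

\subsection{Vector field extension}
We now remove the last term of \eqref{eq:limit}.

\begin{lemma}\label{lem:extension}
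Suppose all vertices of $\Gamma$ have order two, and let $\xi$ be a smooth normal field along the immersion $\Gamma$. There is a smooth vector field $X$ on $M$ such that $X^\perp=\xi$ and $\langle\nabla_nX,n\rangle=0$ along every $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Near a short segment of $\Gamma$, take Fermi coordinates $(s,\rho)$, with $\rho$ the signed distance. Write $\xi=\phi(s)\nabla\rho$ along the segment, and consider the equation
\begin{equation}\label{eq:affine}
\langle X,\nabla\rho\rangle=\phi(s)
\end{equation}
on a \emph{neighborhood} of the segment. It does not depend on the choice of Fermi coordinates.

Each point of $M$ has a neighborhood that meets $\Gamma$ in at most two segments, and on which the corresponding fields $\nabla\rho$ are defined and linearly independent. On this neighborhood the equations \eqref{eq:affine} have a common smooth solution. They are pointwise affine in $X$, so a partition of unity gives a global field that satisfies \eqref{eq:affine} near every point of every segment.

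Setting $\rho=0$ in \eqref{eq:affine} gives $X^\perp=\xi$. Differentiating it in $\rho$ and using $\nabla_{\nabla\rho}\nabla\rho=0$ gives $\langle\nabla_nX,n\rangle=0$.
\end{proof}

\subsection{Bending at a vertex}
Next we show that the last term of \eqref{eq:SZ} dominates at a vertex. No equation is needed for this.

\begin{lemma}\label{lem:bending}
Let $u_k$ be smooth functions with $u_k\to(\Gamma,m)$, and let $v$ be a vertex of order two. Then $\int_B|\nabla\nu_k|^2\,d\mu_k\to\infty$ for every open neighborhood $B$ of $v$.
\end{lemma}

\begin{proof}
Choose coordinates $(x,y)$ centered at $v$ in which $\Gamma$ is the union of the axes, and let $R_r=(-r,r)^2$ for small $r$. The constants $c,C>0$ below are independent of $r$ and $k$. Dropping the index $k$, set
\[
G=(|u_y|-2|u_x|)_+,\qquad G^*=(|u_x|-2|u_y|)_+.
\]
In the open set $R_{3r}\cap\{G>0\}$, each component of a level set of $u$ is a graph over an open interval of the $x$-axis, with slope less than $1/2$ in absolute value. Call such a component a \emph{horizontal arc} if it meets $R_r$. By the slope bound, its closure lies in $\{|y|<3r\}$. Call it \emph{long} if it is a graph over all of $(-3r,3r)$. Define vertical arcs in the same way, using $G^*$ and exchanging $x$ and $y$.

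A long horizontal arc and a long vertical arc would meet, by the intermediate value theorem. This is impossible, because $G$ and $G^*$ are never both positive. So one of the two families contains no long arc.

Suppose it is the horizontal family. Then each horizontal arc $\alpha$ has an endpoint inside $R_{3r}$, and $G=0$ there, since otherwise $\alpha$ would continue. If $\tau$ is the unit tangent of $\alpha$, then $\tau\perp\nu$, so \eqref{eq:hess} and the symmetry of $\nabla^2u$ give $|\nabla_\tau\nabla u|\leq w|\nabla\nu|$. The derivatives of $u_x$ and $u_y$ along $\alpha$ are therefore bounded by $C(1+|\nabla\nu|)w$. As $\alpha$ has length at most $Cr$,
\[
\int_\alpha G\,ds\leq Cr\sup_\alpha G\leq Cr\int_\alpha(1+|\nabla\nu|)\,w\,ds.
\]
Sum over the horizontal arcs in $\{u=t\}$ and integrate in $t$. The coarea formula bounds $\int_{R_r}Gw\,dA$ by $Cr\int_{R_{3r}}(1+|\nabla\nu|)\,d\mu$. The vertical case is symmetric, so in either case
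\begin{equation}\label{eq:coarea}
\min\Big\{\int_{R_r}\frac Gw\,d\mu,\ \int_{R_r}\frac{G^*}w\,d\mu\Big\}\leq Cr\int_{R_{3r}}(1+|\nabla\nu|)\,d\mu.
\end{equation}

Now let $k\to\infty$. The quotient $G/w$ is a fixed nonnegative continuous function of the point and of $\nu$. It is even in $\nu$, and it is at least $c$ on the normals to the $x$-axis. The same holds for $G^*/w$ and the $y$-axis. By \eqref{eq:conv}, for fixed $r$ and all large $k$, the left side of \eqref{eq:coarea} is at least $cr$, while $\mu_k(R_{3r})\leq Cr$. The Cauchy--Schwarz inequality then gives
\[
\liminf_{k\to\infty}\int_{R_{3r}}(1+|\nabla\nu_k|)^2\,d\mu_k\geq\frac cr.
\]
Since $R_{3r}\subset B$ for all small $r$ and the masses $\mu_k(M)$ are bounded, the lemma follows.
\end{proof}

\subsection{Index bound}

\begin{theorem}\label{thm:lsc}
Suppose that $\Delta u_k=F_k(u_k)$, that $u_k\to(\Gamma,m)$, and that all vertices of $\Gamma$ have order two. Then, for all large $k$,
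\[
\ind(\Gamma)+\#\Ver(\Gamma)\leq\ind(u_k).
\]
\end{theorem}

\begin{proof}
Write $Q_k=Q_{u_k}$ and $I=\ind(\Gamma)$.

\emph{Geodesic directions.} Since the weights are positive, there are smooth normal fields $\xi_1,\dots,\xi_I$ along $\Gamma$ with $\sum_\gamma m_\gamma Q_\gamma(\xi_a,\xi_b)=-\delta_{ab}$. Let $X_1,\dots,X_I$ be their extensions from Lemma \ref{lem:extension}. By \eqref{eq:limit} and polarization,
\[
Q_k(X_au_k,X_bu_k)\to-\delta_{ab}.
\]

\emph{Vertex directions.} Take $r$ so small that the balls $B_r(v)$, $v\in\Ver(\Gamma)$, are disjoint, and choose $\chi_v\in C_c^\infty(B_r(v))$ equal to $1$ near $v$. By Lemma \ref{lem:bending},
\[
\Lambda_{v,k}:=\Big(\int_M\chi_v^2|\nabla\nu_k|^2\,d\mu_k\Big)^{1/2}\to\infty.
\]
Put $\psi_{v,k}=\chi_vw_k/\Lambda_{v,k}$. Then $Q_k(\psi_{v,k},\psi_{v,k})\to-1$ by \eqref{eq:SZ}, and $Q_k(\psi_{v,k},\psi_{v',k})=0$ for $v\neq v'$.

\emph{Mixed terms.} For fixed $r$, the first two terms in \eqref{eq:mixed} have integrals bounded independently of $k$. Applying Cauchy--Schwarz to the third and dividing by $\Lambda_{v,k}$, we find
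\[
\limsup_{k\to\infty}|Q_k(X_au_k,\psi_{v,k})|\leq\|\nabla X_a\|_{L^\infty}\limsup_{k\to\infty}\mu_k(B_r(v))^{1/2}\leq C\sqrt r,
\]
where $C$ is independent of $r$.

The matrix of $Q_k$ on the $I+\#\Ver(\Gamma)$ functions $X_au_k$ and $\psi_{v,k}$ is thus $-\mathrm{Id}+O(\sqrt r)+o(1)$ as $k\to\infty$. For a fixed small $r$, it is negative definite for all large $k$. These functions are then linearly independent and span a negative subspace of $H^1(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:generic} with $k=\infty$ and Baire's theorem, $g$ is a smooth limit of metrics without triple points. By Lemma \ref{lem:closed}, we may assume that $g$ itself has none. Take $u_k\to(\Gamma,m)$ from Corollary \ref{cor:minmax}, so that \eqref{eq:width} holds. All vertices of $\Gamma$ have order two, so $\cro(\Gamma)=\#\Ver(\Gamma)$. For large $k$, Theorem \ref{thm:lsc} gives
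\[
\ind(\Gamma)+\cro(\Gamma)\leq\ind(u_k)\leq p.\qedhere
\]
\end{proof}

\end{document}
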